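\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=(\roman*)}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HG}{\mathcal{H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title[The Relative Mapping Theorem]{The Relative Mapping Theorem without Conditions on Higher Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

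\begin{abstract}
We prove that the bounded cohomology of every $\pi_1$-injective pair of spaces, with dual coefficients, is isometrically isomorphic to that of its pair of fundamental groupoids. No condition on higher homotopy groups is needed, and injectivity can be weakened to amenability of the kernels. In contrast, we show that dividing the ambient group by an amenable normal subgroup can change the relative semi-norm, and that this does not happen under a co-amenability condition. As an application, we prove additivity of relative simplicial volume under amenable gluings without assuming asphericity.
\end{abstract}
\maketitle

\section{Introduction}

Bounded cohomology carries a semi-norm, and its applications to geometry usually depend on the values of this semi-norm. For instance, the simplicial volume of a compact manifold $M$ can be read off from the semi-norm on $H_b^*(M,\partial M;\R)$. By the mapping theorem of Gromov and Ivanov~\cite{Gr82,Iv87}, the bounded cohomology of a single space and its semi-norm are determined by the fundamental group. For pairs, the best isometric statement of this kind is due to Blank, who extended work of Frigerio and Pagliantini to twisted coefficients and non-connected spaces:

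\begin{thm*}[{\cite[Theorem 1]{Bl16}, \cite{FP12}}]
Let $(X,A)$ be a CW-pair such that, for all $a\in A$, the map $\pi_k(A,a)\to\pi_k(X,a)$ is injective for $k=1$ and bijective for $k\geq2$. Then $H_b^*(X,A;V')$ and $H_b^*(\pi_1(X),\pi_1(A);V')$ are canonically isometrically isomorphic for every Banach $\pi_1(X)$-module $V$.
\end{thm*}

Such pairs are called \emph{good}. The same hypothesis appears in Capovilla's approach via multicomplexes~\cite[Theorem 5]{Ca23}. Let us say that $(X,A)$ \emph{has amenable kernels} if the kernel of $\pi_1(A,a)\to\pi_1(X,a)$ is amenable for all $a\in A$. For these pairs and real coefficients, Capovilla obtains a bi-Lipschitz isomorphism, with constants that grow factorially in the degree~\cite[Theorem 7]{Ca23}, and leaves open whether it is isometric. If all components of $A$ have amenable fundamental group, isometry is known by~\cite{BBFIPP,KK15}. Our main result removes the condition on higher homotopy altogether:

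\begin{thmi}[Relative Mapping Theorem, Theorem~\ref{t:main}]\label{i:main}
Let $(X,A)$ be a pair of topological spaces with amenable kernels, let $\A$ be the image of $\pi_1(A)$ in $\pi_1(X)$, and let $V$ be a Banach $\pi_1(X)$-module. Then the canonical map
\[
H_b^*(\pi_1(X),\A;V')\longrightarrow H_b^*(X,A;V')
\]
is an isometric isomorphism. In particular, this holds with $\A=\pi_1(A)$ for every $\pi_1$-injective pair.
\end{thmi}

The proofs in~\cite{FP12,Bl16} use compatible norm non-increasing contractions on the universal covers of $X$ and $A$. Park stated without proof that these exist with no condition on higher homotopy~\cite[Lemma 4.2]{Pa03}; see the discussions in~\cite{FP12,Bl16}. We show that, unless $A$ is a point, they exist \emph{only} for good pairs (Proposition~\ref{p:nocontraction}). So a different argument is required.

We average over amenable groups that act on the stages of a Postnikov tower. In the absolute case, this idea goes back to Gromov~\cite{Gr82,FM23}, and we follow Ivanov's simplicial form of it~\cite{Iv20}, including his labelling of vertices by integers. The new ingredient is to use only \emph{adapted} singular simplices: a face has to lie in $A$ whenever all its edges represent elements of $\A$. The maximal such faces are pairwise disjoint. Hence the relative cohomology groups that could obstruct the averaging vanish in all degrees $k\geq2$.

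The absolute mapping theorem also allows one to divide by amenable normal subgroups. We call a continuous map \emph{amenable} if it is bijective on path components and surjective with amenable kernel on all fundamental groups.

\begin{thmi}[Mapping Theorem for Maps of Pairs, Corollary~\ref{c:maps}]\label{i:maps}
Let $f\colon(X,A)\to(Y,B)$ be a map such that $f\colon X\to Y$ and $f|_A\colon A\to B$ are amenable and $(Y,B)$ has amenable kernels. For $a\in A$, let $H_a$ be the image of $\pi_1(A,a)$ in $\pi_1(X,a)$ and let $K_a=\ker\pi_1(f,a)$. If each $H_a$ is co-amenable in $H_aK_a$, then
\[
f^*\colon H_b^*(Y,B;V')\longrightarrow H_b^*(X,A;V')
\]
is an isometric isomorphism for every Banach $\pi_1(Y)$-module $V$.
\end{thmi}

Co-amenability holds for example if $K_a$ is finite, central or contained in $H_a$, or if $H_a$ is amenable. It cannot be omitted, even for good pairs. Thus the literal relative analogue of the mapping theorem for amenable maps is false:

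\begin{thmi}[Corollary~\ref{c:counter}]\label{i:counter}
There are a closed hyperbolic surface $\Sigma$, aspherical CW-complexes $X,Y$ containing $\Sigma$ as a $\pi_1$-injective subcomplex, and a map $f\colon X\to Y$ extending $\id_\Sigma$ with the following properties. The map $\pi_1(f)$ is surjective with abelian kernel, and some $\beta\in H_b^3(Y,\Sigma;\R)$ satisfies
\[
\|f^*\beta\|\leq\tfrac67\,\|\beta\|\quad\text{and}\quad\|\beta\|>0.
\]
\end{thmi}

Finally, we apply Theorem~\ref{i:main} to Gromov's additivity theorem.

\begin{thmi}[Additivity, Theorem~\ref{t:add}]\label{i:add}
Let $M_1,\dots,M_k$ be oriented compact connected $n$-manifolds with $\pi_1$-injective boundary, $n\geq2$. Let $M$ be obtained by gluing some boundary components with amenable fundamental group in pairs, via orientation-reversing homeomorphisms. Then
$\|M,\partial M\|=\sum_j\|M_j,\partial M_j\|$.
\end{thmi}

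This is proved in~\cite{BBFIPP} when the unglued boundary components have amenable fundamental group as well, and in~\cite[Theorem 4]{Ca23} for aspherical manifolds with aspherical boundary. The general statement appears in work of Kuessner~\cite{Ku15}, but Capovilla points out that the argument there implicitly uses conditions on higher homotopy~\cite{Ca23}.

\subsection*{Structure of the Article}
\emph{Section 2} fixes notation and states the results that we quote. \emph{Section 3} provides two averaging tools. In \emph{Section 4}, we prove the algebraic versions of Theorems~\ref{i:maps} and~\ref{i:counter}. \emph{Section 5}, which is the core of the article, constructs means on adapted simplices. In \emph{Section 6}, we deduce the four theorems above.

\section{Bounded Cohomology of Pairs}
In this section, we express the definitions of~\cite{Bl16} in terms of nerves. In this form they make sense for all pairs of spaces.

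\subsection{Pairs of Groupoids}
We use semi-simplicial sets, that is, simplicial sets without degeneracies. The face maps are written $\partial_i$. If $b$ is an $n$-simplex and $\emptyset\neq F\subset[n]=\{0,\dots,n\}$, then $b|_F$ denotes the corresponding face of $b$.

A \emph{pair of groupoids} $(\G,\A)$ consists of a groupoid and a subgroupoid. We write $\G_x$ for the vertex group at $x$. A \emph{Banach $\G$-module} $V$ is a functor from $\G$ to real Banach spaces and linear isometries, and $V'$ is its dual. Pull-backs of modules are denoted by the same letter.

\begin{defn}\hfill
\begin{enumerate}
\item An $n$-simplex of the \emph{nerve} $N\G$ consists of objects $x_0,\dots,x_n$ and morphisms $g_{ij}\colon x_j\to x_i$, for $i,j\in[n]$, with $g_{ij}g_{jk}=g_{ik}$.
\item Let $E$ be a semi-simplicial set with a map to $N\G$. Then $C_b^n(E;V')$ is the space of bounded functions $\varphi$ on $E_n$ with $\varphi(e)\in V'_{x_0(e)}$. It carries the supremum norm and the coboundary
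\[
\delta\varphi(e)=g_{01}(e)\cdot\varphi(\partial_0e)+\sum_{i=1}^{n+1}(-1)^i\varphi(\partial_ie).
\]
\item $H_b^*(\G,\A;V')$ is the cohomology of the complex of \emph{relative} cochains in $C_b^*(N\G;V')$, namely those vanishing on $N\A$. It carries the quotient semi-norm.
\end{enumerate}
\end{defn}

Since cochains can be extended by zero, there is a natural long exact sequence of the pair. We denote its connecting map by $d$.

\begin{rem}[Homogeneous cochains]\label{r:hom}
Let $\G$ be connected, let $e\in\ob\G$ and $G=\G_e$, and let $S$ be the free $G$-set of morphisms with target $e$. The map $(s_0,\dots,s_n)\mapsto(s_i^{-1}s_j)_{i,j}$ identifies $G\backslash S^{n+1}$ with $(N\G)_n$. This gives an isometric identification
\[
C_b^n(N\G;V')=\ell^\infty(S^{n+1},V'_e)^G
\]
with the usual homogeneous complex. A \emph{coset} is a subset $s\A\subset S$, where the source of $s$ lies in $\A$. Distinct cosets are disjoint. Cochains on $N\A$ correspond to bounded equivariant functions on the tuples that lie in a single coset, and relative cochains are those that vanish on all such tuples.

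The alternation operator $\Alt$ is a norm non-increasing cochain map. It is homotopic to the identity via a bounded equivariant homotopy whose value at a tuple involves only entries of that tuple. Hence it also induces the identity on $H_b^*(\A;V')$ and on $H_b^*(\G,\A;V')$.
\end{rem}

\begin{rem}[Base points]\label{r:base}
Let $I\subset\ob\G$ consist of one object in each component of $\A$ and one object in each component of $\G$ that does not meet $\A$. Join each object of $\G$ to an object of $I$ by a morphism, chosen in $\A$ for the objects of $\A$. This shows that the inclusion of the full subpair on $I$ is an equivalence of pairs. Equivalences of pairs induce isometric isomorphisms in bounded cohomology~\cite[Section 3.4]{Bl16}.
\end{rem}

\subsection{Pairs of Spaces}
Let $S(X)$ be the singular set of a space $X$ and $\pi_1(X)$ its fundamental groupoid. Taking homotopy classes of edges defines a natural map
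\[
c\colon S(X)\longrightarrow N\pi_1(X).
\]

\begin{defn}
For $A\subset X$ and a Banach $\pi_1(X)$-module $V$, let $H_b^*(X,A;V')$ be the cohomology of the complex of cochains in $C_b^*(S(X);V')$ that vanish on $S(A)$, with the quotient semi-norm.
\end{defn}

For real coefficients this is Gromov's definition. For $\pi_1$-injective CW-pairs it is the one of~\cite{Bl16}: an equivariant cochain in the sense of that article is determined by its values on simplices marked at their zeroth vertex.

\begin{thm}[Absolute Mapping Theorem, {\cite[Theorem 3]{Bl16}}]\label{t:abs}
For every space $X$ and every Banach $\pi_1(X)$-module $V$, the map $c^*\colon H_b^*(\pi_1(X);V')\to H_b^*(X;V')$ is an isometric isomorphism.
\end{thm}

The reference treats CW-complexes, not necessarily connected. This implies the general case. Indeed, a CW-approximation induces an equivalence of fundamental groupoids and a simplicial homotopy equivalence of singular sets, and simplicial homotopies give bounded cochain homotopies.

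\section{Amenability}
In this section, we collect the two ways in which we use amenability. Both are variants of well-known constructions~\cite{Iv87,Iv20}.

\subsection{Averaging Homogeneous Cochains}
A \emph{mean} on a set $S$ is a positive linear functional $m$ on $\ell^\infty(S)$ with $m(1)=1$. It extends to bounded functions with values in a dual space $W'$ by $m(\varphi)(w)=m(s\mapsto\varphi(s)(w))$. This extension is norm non-increasing and commutes with adjoint operators.

Given means $m_0,\dots,m_n$ on $S$ and $\varphi\in\ell^\infty(S^{n+1},W')$, we define $\varphi(m_0,\dots,m_n)$ by applying first $m_n$ in the last variable, then $m_{n-1}$, and so on. Points of $S$ are viewed as Dirac means. Since means preserve constants,
\begin{equation}\label{e:means}
\delta\varphi(m_0,\dots,m_{n+1})=\sum_i(-1)^i\varphi(m_0,\dots,\widehat{m_i},\dots,m_{n+1}).
\end{equation}

\begin{lemma}\label{l:avg}
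Let $q\colon S\to\bar S$ be a surjective map of $G$-sets such that all points of $\bar S$ have amenable stabilisers. Let $W$ be a Banach $G$-module. Then there are a norm non-increasing cochain map
\[
R\colon\ell^\infty(S^{*+1},W')^G\longrightarrow\ell^\infty(\bar S^{*+1},W')^G
\]
with $Rq^*=\id$ and a homotopy $h$ between $q^*R$ and $\id$ that has norm at most $n$ on $n$-cochains. If $P\subset\bar S$ and $\varphi$ vanishes on tuples in $q^{-1}(P)$, then so do $q^*R\varphi$ and $h\varphi$.
\end{lemma}
\begin{proof}
For one point $t$ in each orbit, choose a mean $\nu_t$ on $q^{-1}(t)$ that is invariant under the stabiliser of $t$. Translating gives an equivariant family $(\nu_t)_{t\in\bar S}$. Set $R\varphi(t_0,\dots,t_n)=\varphi(\nu_{t_0},\dots,\nu_{t_n})$ and
\[
h\varphi(s_0,\dots,s_{n-1})=\sum_{i=0}^{n-1}(-1)^i\varphi(s_0,\dots,s_i,\nu_{q(s_i)},\dots,\nu_{q(s_{n-1})}).
\]
By~\eqref{e:means}, $R$ is a cochain map and the prism identity $\delta h+h\delta=q^*R-\id$ holds. The other claims can be read off from the formulas.
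\end{proof}

We call a groupoid map \emph{amenable} if it is bijective on components and surjective with amenable kernel on all vertex groups.

\begin{cor}\label{c:amenable}
An amenable groupoid map $\G\to\HG$ induces an isomorphism $H_b^*(\HG;V')\to H_b^*(\G;V')$ for every Banach $\HG$-module $V$.
\end{cor}
\begin{proof}
By Remark~\ref{r:base}, we may assume that the map is a disjoint union of quotient maps $G\to G/K$ with $K$ amenable. Apply Lemma~\ref{l:avg} to each of them. The bounds on $R$ and $h$ do not depend on the component, so these maps assemble to bounded operators.
\end{proof}

\subsection{Mean Sections}
\begin{defn}
A \emph{mean section} of a surjective semi-simplicial map $p\colon E\to B$ is a family of means $m_b$ on the fibres $p^{-1}(b)$ such that
\[
m_b(\varphi\circ\partial_i)=m_{\partial_ib}(\varphi)
\]
for all simplices $b$ of positive dimension, all $i$ and all $\varphi\in\ell^\infty(p^{-1}(\partial_ib))$.
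\end{defn}

Mean sections can be composed: if $m'$ is a mean section of $p'\colon E'\to E$, then the means $\varphi\mapsto m_b(e\mapsto m'_e(\varphi))$ form a mean section of $p\circ p'$.

\begin{exa}[Labels, cf.~{\cite[Section 6]{Iv20}}]\label{e:labels}
Let $\Lambda$ be the semi-simplicial set whose $n$-simplices are the tuples $l_0<\dots<l_n$ in $\N$. Fix a non-principal ultrafilter $\mathcal U$ on $\N$. For every $B$, the means
\[
\varphi\longmapsto\lim_{l_0\to\mathcal U}\cdots\lim_{l_n\to\mathcal U}\varphi(b,l_0,\dots,l_n)
\]
form a mean section of the projection $B\times\Lambda\to B$, where the product is taken degreewise.
\end{exa}

\begin{lemma}\label{l:orbits}
Let $p\colon E\to B$ be surjective. Suppose that an amenable group $\Gamma$ acts on $E$ by semi-simplicial automorphisms and that its orbits are the fibres of $p$. Then $p$ has a mean section.
\end{lemma}
\begin{proof}
Let $m$ be a right-invariant mean on $\Gamma$. For $e\in p^{-1}(b)$, set $m_b(\varphi)=m(\gamma\mapsto\varphi(\gamma e))$. By invariance, this does not depend on $e$. Computing $m_{\partial_ib}$ with the point $\partial_ie$ gives the compatibility with faces.
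\end{proof}

\section{The Algebraic Mapping Theorem for Pairs}
In this section, we study the effect of amenable maps between pairs of groupoids on the semi-norm. The proof of Theorem~\ref{i:main} does not depend on this section.

\subsection{The Co-amenable Case}
A subgroup $H\subset G$ is \emph{co-amenable} if $G/H$ carries a $G$-invariant mean.

\begin{thm}\label{t:alg}
Let $f\colon(\G,\A)\to(\HG,\B)$ be a map of pairs such that $\G\to\HG$ and $\A\to\B$ are amenable, and let $V$ be a Banach $\HG$-module. Then
\[
f^*\colon H_b^*(\HG,\B;V')\longrightarrow H_b^*(\G,\A;V')
\]
is an isomorphism. Write $K_a=\ker(f|_{\G_a})$. If $\A_a$ is co-amenable in $\A_aK_a$ for all $a\in\ob\A$, then $f^*$ is isometric.
\end{thm}
\begin{proof}
The map $f^*$ is norm non-increasing, and it is bijective by Corollary~\ref{c:amenable} and the five lemma. So it suffices to construct a norm non-increasing cochain map $T$ with $Tf^*=\id$ that preserves relative cochains.

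A set of base points for $(\G,\A)$ as in Remark~\ref{r:base} is mapped bijectively onto one for $(\HG,\B)$. We pass to these subpairs, so that $f$ is bijective on objects, and construct $T$ on each component separately. On a component that does not meet $\A$, we take the map $R$ of Lemma~\ref{l:avg}. Hence assume that $\G$ is connected and $\ob\A=\ob\G$.

Let $G$ and $S$ be as in Remark~\ref{r:hom}, and let $q\colon S\to\bar S$ be the induced surjection onto the corresponding set for $\HG$. Both sets are partitioned into cosets, and $q$ maps each coset onto a coset. For a coset $D\subset\bar S$, let $\Omega_D$ be the set of cosets $C\subset S$ with $q(C)=D$. If $D=q(s\A_a)$, then the stabiliser $G_D$ equals $s\A_aK_as^{-1}$, and its action on $\Omega_D$ is isomorphic to the action of $\A_aK_a$ on $\A_aK_a/\A_a$. So $\Omega_D$ carries a $G_D$-invariant mean.

Consider the directed set of pairs $\alpha=(P,\varepsilon)$ with $P\subset G$ finite and $\varepsilon>0$. By Day's convexity argument, there is a finitely supported probability measure $\mu^\alpha_D$ on $\Omega_D$ with $\|g\mu_D^\alpha-\mu_D^\alpha\|_1<\varepsilon$ for all $g\in P\cap G_D$. Choose these measures for one $D$ in each $G$-orbit, and define the others by translating with group elements that do not depend on $\alpha$. Then
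\begin{equation}\label{e:reiter}
\lim_\alpha\|g\mu^\alpha_D-\mu^\alpha_{gD}\|_1=0\qquad\text{for all $g\in G$ and all $D$.}
\end{equation}
For a coset $C\subset S$ and $t\in q(C)$, the stabiliser of $(t,C)$ lies in $\ker(f|_G)$ and is therefore amenable. Hence there is an equivariant family of means $\nu_{t,C}$ on the sets $C\cap q^{-1}(t)$.

Now let $\xi_D\in\Omega_D$ be independent random cosets with laws $\mu_D^\alpha$. For $t_0,\dots,t_n\in\bar S$, with $t_i$ in the coset $D_i$, define $T_\alpha\varphi$ as the expectation
\[
T_\alpha\varphi(t_0,\dots,t_n)=\mathbb E\,\varphi(\nu_{t_0,\xi_{D_0}},\dots,\nu_{t_n,\xi_{D_n}}),
\]
which is a finite convex combination. The map $T_\alpha$ is norm non-increasing, satisfies $T_\alpha q^*=\id$, and commutes with $\delta$ by~\eqref{e:means}. If $D_0=\dots=D_n$, then all means in the formula are supported in the same coset $\xi_{D_0}$. So $T_\alpha\varphi$ vanishes on such tuples if $\varphi$ is relative. Finally, for equivariant $\varphi$,
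\[
\|T_\alpha\varphi(gt_0,\dots,gt_n)-g\,T_\alpha\varphi(t_0,\dots,t_n)\|\leq\|\varphi\|\sum_i\|g\mu^\alpha_{D_i}-\mu^\alpha_{gD_i}\|_1 .
\]
Let $T\varphi$ be the pointwise weak-$*$ limit of $T_\alpha\varphi$ along a fixed cofinal ultrafilter. It is equivariant by~\eqref{e:reiter}, and $T$ inherits the other properties.
\end{proof}

\subsection{Malnormal Pairs and a Counterexample}
Let $\G$ be connected. We call $(\G,\A)$ \emph{malnormal} if, in the notation of Remark~\ref{r:hom}, no non-trivial element of $G$ stabilises two distinct cosets.

\begin{prop}\label{p:malnormal}
If $(\G,\A)$ is malnormal, then $d\colon H_b^2(\A;\R)\to H_b^3(\G,\A;\R)$ has norm at most $4/7$.
\end{prop}
\begin{proof}
We may assume that $\A$ is non-empty and, by Remark~\ref{r:base}, that the cosets cover $S$. Since $G$ acts freely on ordered pairs $(C,D)$ of distinct cosets, we can choose points $z(C,D)\in C$ equivariantly. Let $r_C\colon S\to C$ be the identity on $C$ and send each other coset $D$ to $z(C,D)$.

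Let $\omega$ be an alternating bounded $2$-cocycle on $\A$. For a tuple $s$ in $S$, let $p_C(s)$ be the number of its entries in $C$. Set
\[
u(s)=\sum_C\lambda_{p_C(s)}\,\omega(r_Cs)\quad(s\in S^3),\qquad(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=\bigl(0,\tfrac17,\tfrac37,1\bigr).
\]
This is a bounded invariant extension of $\omega$, so $\delta u$ represents $d[\omega]$. It suffices to show $\|\delta u\|\leq\frac47\|\omega\|$.

Fix $s\in S^4$ and let $E_C$ be the contribution of $C$ to $\delta u(s)$. Put $p=p_C(s)$ and $a_i=(-1)^i\omega(\partial_ir_Cs)$. Since $\sum_ia_i=0$, we have $E_C=0$ for $p\in\{0,4\}$, and otherwise
\[
E_C=(\lambda_p-\lambda_{p-1})\sum_{s_i\notin C}a_i=-(\lambda_p-\lambda_{p-1})\sum_{s_i\in C}a_i .
\]
Hence $|E_C|\leq\frac17\|\omega\|$ for $p=1$ and $|E_C|\leq\frac47\|\omega\|$ for $p\in\{2,3\}$. Moreover, $E_C=0$ if two entries of $s$ lie in a common coset other than $C$, because then every term of the last sum has a repeated argument.

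If the entries of $s$ lie in four distinct cosets, there are thus four contributions, each of size at most $\frac17\|\omega\|$. Otherwise some coset contains two entries, and only this coset can contribute.
\end{proof}

Let $\Pi$ be the fundamental group of a closed non-orientable hyperbolic surface, with orientation character $w\colon\Pi\to\F_2$. Let $\Gamma=\ker w=\pi_1(\Sigma)$, where $\Sigma$ is the orientation cover. Let $\epsilon\colon\F_2[\Pi]\to\F_2$ be the augmentation, and set
\[
G=\{(v,g)\in\F_2[\Pi]\rtimes\Pi\mid\epsilon(v)=w(g)\}.
\]
The projection $f\colon G\to\Pi$ is surjective with abelian kernel. We identify $\Gamma$ with the subgroup $\{0\}\times\Gamma$ of $G$, so that $f$ is the identity on $\Gamma$.

\begin{thm}\label{t:counter}
There is a class $\beta\in H_b^3(\Pi,\Gamma;\R)$ with $\|\beta\|>0$ whose image in $H_b^3(G,\Gamma;\R)$ satisfies $\|f^*\beta\|\leq\frac67\|\beta\|$.
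\end{thm}
\begin{proof}
Fix a point $o$ in the hyperbolic plane. For $g_0,g_1,g_2\in\Gamma$, let $\omega(g_0,g_1,g_2)$ be the signed area of the geodesic triangle with vertices $g_io$. The class $[\omega]\in H_b^2(\Gamma;\R)$ does not depend on $o$. It pairs non-trivially with $[\Sigma]$, so $\|[\omega]\|>0$. Let $\beta=d[\omega]$.

The group $G$ acts transitively on $\F_2[\Pi]$ by $(v,g)x=v+gx$, and the stabiliser of $0$ is $\Gamma$. If $(v,g)$ fixes two points $x\neq y$, then $g$ preserves the finite non-empty support of $x-y$. As $\Pi$ is torsion-free, this gives $g=1$ and then $v=0$. So $(G,\Gamma)$ is malnormal. By Proposition~\ref{p:malnormal} and naturality of $d$,
\[
\|f^*\beta\|\leq\tfrac47\|[\omega]\| .
\]

Every relative cocycle representing $\beta$ has the form $\delta u$, where $u$ is a bounded $\Pi$-invariant function on $\Pi^3$ that extends $\omega$. Fix $t\in\Pi\setminus\Gamma$ and consider the prism operator from cochains on $\Pi$ to cochains on $\Gamma$,
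\[
P\psi(g_0,\dots,g_k)=\sum_{i=0}^k(-1)^i\psi(g_0,\dots,g_i,g_it,\dots,g_kt).
\]
Then $P\delta u+\delta Pu=\omega^t-\omega$, where
\[
\omega^t(g_0,g_1,g_2)=u(g_0t,g_1t,g_2t)=\omega(t^{-1}g_0t,t^{-1}g_1t,t^{-1}g_2t).
\]
Since $t$ reverses orientation, $-\omega^t$ is the area cocycle based at $to$. Hence $P\delta u$ represents $-2[\omega]$, and $2\|[\omega]\|\leq\|P\delta u\|\leq3\|\delta u\|$. Thus $\|\beta\|\geq\frac23\|[\omega]\|$. The two estimates give the claim.
\end{proof}

\section{Adapted Simplices}\label{s:adapted}
Throughout this section, $(X,A)$ is a pair of spaces with amenable kernels and $\G=\pi_1(X)$. We write $\A$ for the image of $\pi_1(A)$ in $\G$. It is a subgroupoid, because $\pi_1(A)\to\G$ is injective on objects. Our aim is the following result.

\begin{thm}\label{t:section}
The map $c\colon S(X)\to N\G$ has a mean section $m$ such that $m_b$ is supported in $S(A)$ for all $b\in N\A$.
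\end{thm}

\subsection{Minimal Adapted Simplices}
For $F\subset[n]$, let $\Delta^F$ be the corresponding face of the topological simplex $\Delta^n$.

\begin{defn}
Let $b$ be an $n$-simplex of $N\G$.
\begin{enumerate}
\item A non-empty set $F\subset[n]$ is \emph{inner} if $b|_F\in N\A$. Maximal inner sets are called \emph{blocks}. Let $\Delta_b\subset\Delta^n$ be the union of the $\Delta^F$ with $F$ inner.
\item We set $Z_b=A$ if $b\in N\A$, and $Z_b=X$ otherwise.
\item A singular simplex $\sigma$ with $c(\sigma)=b$ is \emph{adapted} if $\sigma(\Delta_b)\subset A$.
\end{enumerate}
\end{defn}

Since $\A$ is a subgroupoid, the union of two intersecting inner sets is inner. Therefore
\begin{equation}\label{e:blocks}
\text{$\Delta_b$ is a disjoint union of simplices, one for each block.}
\end{equation}
Faces of adapted simplices are adapted, and an adapted simplex over $b$ has its image in $Z_b$.

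Let $\sigma$ be an adapted simplex over $b$ of dimension $n\geq1$. Every simplex that is homotopic to $\sigma$ in $Z_b$ relative to $\partial\Delta^n$ is again an adapted simplex over $b$. Indeed, either $Z_b=A$ or $\Delta_b\subset\partial\Delta^n$. So these homotopies define an equivalence relation on the adapted simplices of positive dimension. We choose one representative in each class.

\begin{defn}
An adapted simplex is \emph{minimal} if all its faces of positive dimension, including the simplex itself, are chosen representatives. We write $Q\subset S(X)$ for the semi-simplicial set of minimal simplices.
\end{defn}

\begin{lemma}\label{l:straighten}
Let $\sigma$ be an adapted $n$-simplex over $b$ and let $k\geq0$. Suppose that all faces of $\sigma$ of dimension at most $k$ are minimal. Then $\sigma$ is homotopic to a minimal simplex over $b$, relative to $\sk_k\Delta^n$ and as a map $(\Delta^n,\Delta_b)\to(X,A)$.
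\end{lemma}
\begin{proof}
For each $(k+1)$-face $\Delta^F$, choose a homotopy in $Z_{b|_F}$, relative to the boundary, from $\sigma|_F$ to its representative. Together these give a homotopy on $\sk_{k+1}\Delta^n$ that keeps $\sk_{k+1}\Delta_b$ in $A$. Extend it first over $\Delta_b$, with values in $A$, and then over $\Delta^n$. The vertices do not move, so the result is an adapted simplex over $b$. Its faces of dimension at most $k+1$ are minimal, and we continue by induction.
\end{proof}

\subsection{The Postnikov Tower}
\begin{defn}
Set $Q^0=N\G\times\Lambda$. For $k\geq1$, let $Q^k$ be the semi-simplicial set with
\[
Q^k_n=\{(\sigma|_{\sk_k\Delta^n},l)\mid\sigma\in Q_n,\ l\in\Lambda_n\}.
\]
Let $p_1\colon Q^1\to Q^0$ be induced by $c$. For $k\geq2$, let $p_k\colon Q^k\to Q^{k-1}$ be given by restriction.
\end{defn}

The labels $l$ ensure that distinct faces of a simplex of $Q^k$ are distinct simplices of $Q^k$. Amenability of the kernels is needed only for the first stage of the tower.

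\begin{prop}\label{p:first}
The map $p_1$ is surjective and has a mean section.
\end{prop}
\begin{proof}
Let $(b,l)\in Q^0_n$, where $b$ has objects $x_i$ and morphisms $g_{ij}$. Consider families $(h_{ij})$ of morphisms of $\pi_1(A)$, indexed by the pairs $i,j$ in a common block, such that $h_{ij}$ maps to $g_{ij}$ and $h_{ij}h_{jk}=h_{ik}$. Let $L(b)$ be the set of these families. Choose a spanning tree $\Theta$ of $\sk_1\Delta^n$ that meets each block in a spanning tree of that block. Lifts can be prescribed freely on the inner edges of $\Theta$, so $L(b)\neq\emptyset$.

Taking the homotopy classes in $A$ of the inner edges defines a map
\[
p_1^{-1}(b,l)\longrightarrow L(b).
\]
We claim that it is bijective. By minimality, an inner edge is determined by $h_{ij}$ and any other edge by $g_{ij}$. This gives injectivity. Given $h\in L(b)$, map the inner edges of $\Theta$ to paths in $A$ representing the $h_{ij}$, and its other edges to paths in $X$ representing the $g_{ij}$. Extend over each block by retracting the block onto its spanning tree. The subcomplex $\Delta_b\cup\Theta$ is contractible, hence a retract of $\Delta^n$, so the map extends to $\Delta^n$. The result is an adapted simplex that induces $b$ and $h$. Lemma~\ref{l:straighten}, with $k=0$, makes it minimal without changing $b$ or $h$. This proves the claim.

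The group
\[
\Gamma_1=\bigoplus_{(a,j)\in A\times\N}\ker\bigl(\pi_1(A,a)\to\pi_1(X,a)\bigr)
\]
is amenable, being a direct sum of amenable groups. Write $v_i=(x_i,l_i)$. We let $\gamma\in\Gamma_1$ act on the fibre over $(b,l)$ by
\[
(\gamma h)_{ij}=\gamma_{v_i}\,h_{ij}\,\gamma_{v_j}^{-1}.
\]
This commutes with taking faces. Given $h,h'\in L(b)$, pick an index $r$ in each block and set $\gamma_{v_i}=h'_{ir}h_{ri}$ for all $i$ in that block. This is possible because the $v_i$ are distinct, and it gives $\gamma h=h'$. So the orbits are the fibres, and Lemma~\ref{l:orbits} applies.
\end{proof}

Now fix $k\geq2$. Let $\rho\in Q^{k-1}_n$ lie over $b\in N\G$ and have vertices $x_i$. We set $\pi(\rho)=\pi_k(Z_b,x_0)$, which is an abelian group. For $F'\subset F$, we have $Z_{b|_{F'}}\subset Z_{b|_F}$. This inclusion, followed by the change of base point along an edge of $\rho|_F$, gives a homomorphism $\pi(\rho|_{F'})\to\pi(\rho|_F)$. These homomorphisms are compatible with composition, because $\rho$ extends to an adapted simplex. Taking alternating sums, we obtain a cochain complex
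\[
C^j(\rho)=\prod_{F\subset[n],\ |F|=j+1}\pi(\rho|_F).
\]
The next lemma holds whatever the maps $\pi_k(A)\to\pi_k(X)$ are. This is the reason why no condition on them is needed.

\begin{lemma}\label{l:exact}
We have $H^k(C^*(\rho))=0$.
\end{lemma}
\begin{proof}
Restriction to the inner faces gives a short exact sequence of complexes
\[
0\to C^*(\Delta^n,\Delta_b;\pi_k(X,x_0))\to C^*(\rho)\to\prod_{F\text{ block}}C^*(\Delta^F;\pi_k(A,x_{\min F}))\to0,
\]
where the outer terms are simplicial cochain complexes with constant coefficients. The right-hand term has no cohomology in positive degrees. By~\eqref{e:blocks}, the left-hand term has no cohomology in degrees at least $2$.
\end{proof}

Let $\mathcal E(\rho)$ be the set of extensions of $\rho$ to $\sk_k\Delta^n$ all of whose $k$-faces are minimal. It contains $p_k^{-1}(\rho)$, which is non-empty by the definition of $Q^{k-1}$. On a $k$-face $\Delta^F$, the possible choices correspond bijectively to the homotopy classes, relative to the boundary, of extensions $\Delta^F\to Z_{b|_F}$. The group $\pi(\rho|_F)$ acts freely and transitively on these classes. Hence $C^k(\rho)$ acts freely and transitively on $\mathcal E(\rho)$. We write this action as $\tau\mapsto\tau+u$. It is compatible with taking faces.

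If $\tau\in\mathcal E(\rho)$ and $\Delta^F$ is a $(k+1)$-face, then $\tau$ maps $\partial\Delta^F$ into $Z_{b|_F}$. The homotopy classes of these maps form the obstruction cochain $o(\tau)\in C^{k+1}(\rho)$. The formula for the coboundary of a difference cochain~\cite[Chapter VI]{Hu59}, applied to each $\Delta^F$ with target $Z_{b|_F}$, gives (with the appropriate sign convention)
\begin{equation}\label{e:obstruction}
o(\tau+u)=o(\tau)+\delta u .
\end{equation}

\begin{lemma}\label{l:fibre}
We have $p_k^{-1}(\rho)=\{\tau\in\mathcal E(\rho)\mid o(\tau)=0\}$.
\end{lemma}
\begin{proof}
If $\tau$ extends to an adapted simplex, then $o(\tau)=0$. Conversely, if $o(\tau)=0$, then $\tau$ extends to a map $\bar\tau\colon(\sk_{k+1}\Delta^n,\sk_{k+1}\Delta_b)\to(X,A)$. We construct a map
\[
r\colon(\Delta^n,\Delta_b)\longrightarrow(\sk_{k+1}\Delta^n,\sk_{k+1}\Delta_b)
\]
that is the identity on $\sk_k\Delta^n$.

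The $(k+1)$-skeleton of a simplex is $k$-connected. So for each block $F$, the inclusion $\sk_k\Delta^F\to\sk_{k+1}\Delta^F$ is null-homotopic and therefore extends over $\Delta^F$. By~\eqref{e:blocks}, this defines $r$ on $\Delta_b\cup\sk_k\Delta^n$. Collapsing each block to a point shows that this subcomplex is homotopy equivalent to a complex of dimension at most $k$. Hence its map to $\sk_{k+1}\Delta^n$ is null-homotopic, and extends over $\Delta^n$.

Now $\bar\tau\circ r$ is an adapted simplex with $k$-skeleton $\tau$. By Lemma~\ref{l:straighten}, there is also a minimal one.
\end{proof}

\begin{prop}\label{p:higher}
For $k\geq2$, the map $p_k$ has a mean section.
\end{prop}
\begin{proof}
Consider the abelian group $\Gamma_k=\prod_{\eta\in Q^{k-1}_{k-1}}\pi(\eta)$. For each simplex $\rho$ of $Q^{k-1}$, evaluation at the $(k-1)$-faces of $\rho$ defines a homomorphism $\Gamma_k\to C^{k-1}(\rho)$, written $\gamma\mapsto\gamma_\rho$. It is surjective, because these faces have distinct labels. For $\tau\in p_k^{-1}(\rho)$, set
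\[
\gamma\cdot\tau=\tau+\delta\gamma_\rho .
\]
By~\eqref{e:obstruction} and Lemma~\ref{l:fibre}, this lies again in $p_k^{-1}(\rho)$. The formula commutes with taking faces, so $\Gamma_k$ acts on $Q^k$ by semi-simplicial automorphisms.

If $\tau$ and $\tau+u$ both lie in $p_k^{-1}(\rho)$, then $\delta u=0$ by~\eqref{e:obstruction}. By Lemma~\ref{l:exact}, we get $u=\delta\gamma_\rho$ for some $\gamma\in\Gamma_k$. So the orbits are the fibres, and Lemma~\ref{l:orbits} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:section}]
Fix mean sections of $Q^0\to N\G$ and of all $p_k$, using Example~\ref{e:labels} and Propositions~\ref{p:first} and~\ref{p:higher}. Their composites are mean sections of the maps $Q^k\to N\G$. For $k\geq\max(n,1)$, we have $Q^k_n=Q_n\times\Lambda_n$, and $p_{k+1}$ is the identity in degree $n$. So in each degree the composites are eventually constant, and they define a mean section of $Q\times\Lambda\to N\G$.

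Push these means forward along the semi-simplicial map $Q\times\Lambda\to Q\subset S(X)$. This gives a mean section of $c$ that is supported on adapted simplices. An adapted simplex over $b\in N\A$ lies in $A$.
\end{proof}

\section{Relative Bounded Cohomology of Spaces}
In this section, we prove the theorems from the introduction. We also show why strong resolutions cannot give Theorem~\ref{i:main}.

\subsection{The Relative Mapping Theorem}
\begin{thm}[Relative Mapping Theorem]\label{t:main}
Let $(X,A)$ be a pair of spaces with amenable kernels, let $\A$ be the image of $\pi_1(A)$ in $\G=\pi_1(X)$, and let $V$ be a Banach $\G$-module. Then
\[
c^*\colon H_b^*(\G,\A;V')\longrightarrow H_b^*(X,A;V')
\]
is an isometric isomorphism.
\end{thm}
\begin{proof}
The groupoid map $\pi_1(A)\to\A$ is amenable. By Theorem~\ref{t:abs} and Corollary~\ref{c:amenable}, the maps
\[
H_b^*(\G;V')\to H_b^*(X;V'),\qquad H_b^*(\A;V')\to H_b^*(\pi_1(A);V')\to H_b^*(A;V')
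\]
are bijective. By the five lemma, so is the relative map $c^*$. It is norm non-increasing.

Let $m$ be the mean section from Theorem~\ref{t:section}. On the fibre $c^{-1}(b)$, a cochain $\varphi\in C_b^*(S(X);V')$ takes values in the single dual space $V'_{x_0(b)}$. So we can define
\[
T\colon C_b^*(S(X);V')\longrightarrow C_b^*(N\G;V'),\qquad T\varphi(b)=m_b(\varphi).
\]
This is a cochain map, because $m$ is compatible with faces and $g_{01}(b)$ acts as an adjoint operator. It is norm non-increasing and satisfies $Tc^*=\id$. If $\varphi$ vanishes on $S(A)$, then $T\varphi$ vanishes on $N\A$. Hence $T$ induces a norm non-increasing inverse of $c^*$ in relative bounded cohomology.
\end{proof}

\begin{cor}\label{c:maps}
Under the hypotheses of Theorem~\ref{i:maps}, the map $f^*\colon H_b^*(Y,B;V')\to H_b^*(X,A;V')$ is an isometric isomorphism.
\end{cor}
\begin{proof}
The kernel of $\pi_1(A,a)\to\pi_1(B,f(a))\to\pi_1(Y,f(a))$ is an extension of amenable groups, and it contains the kernel of $\pi_1(A,a)\to\pi_1(X,a)$. So $(X,A)$ has amenable kernels as well. Let $\A\subset\pi_1(X)$ and $\B\subset\pi_1(Y)$ be the images of $\pi_1(A)$ and $\pi_1(B)$. The map $\A\to\B$ is bijective on components and surjective on vertex groups, with kernels $H_a\cap K_a$. So it is amenable. The claim now follows from Theorems~\ref{t:alg} and~\ref{t:main} and the naturality of $c$.
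\end{proof}

\begin{cor}\label{c:counter}
There is a map $f\colon(X,\Sigma)\to(Y,\Sigma)$ with the properties listed in Theorem~\ref{i:counter}.
\end{cor}
\begin{proof}
Realise the homomorphisms $\Gamma\to G\to\Pi$ of Theorem~\ref{t:counter} by cellular maps $\Sigma\to K(G,1)\to K(\Pi,1)$. Let $X$ and $Y$ be the mapping cylinders of the first map and of the composite. Theorem~\ref{t:main} transfers the conclusion of Theorem~\ref{t:counter} to the induced map $X\to Y$.
\end{proof}

\begin{rem}
Theorem~\ref{t:main} needs some condition on the kernels. If $X$ is the cone over a closed orientable hyperbolic surface $A$, then $H_b^3(\G,\A;\R)=0$, whereas $H_b^3(X,A;\R)\cong H_b^2(A;\R)\neq0$. For non-amenable kernels, one can instead ask whether the semi-norm is determined by the groupoid \emph{map} $\pi_1(A)\to\pi_1(X)$. We do not settle this question.
\end{rem}

\subsection{Compatible Contractions}
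Let $(X,A)$ be a $\pi_1$-injective pair of connected CW-complexes, where $A$ is not a point. The following result, applied to the universal covers $\widetilde A\subset\widetilde X$, shows that the contractions used in~\cite{FP12,Bl16} exist only if $(X,A)$ is good. For instance, they do not exist for a disc in the $2$-sphere.

\begin{prop}\label{p:nocontraction}
Let $(Z,W)$ be a pair of spaces with $W$ path-connected and uncountable. Let $(s^k)_{k\geq0}$ be a norm non-increasing contraction of the augmented complex $\R\to C_b^*(S(Z);\R)$. If the $s^k$ with $k\geq1$ preserve the property of vanishing on $S(W)$, then $\pi_n(Z,W)=0$ for all $n\geq2$.
\end{prop}
\begin{proof}
For a singular $k$-simplex $\rho$, set $\mu_\rho(\varphi)=(s^{k+1}\varphi)(\rho)$, and set $\mu_\emptyset=s^0$. We view $\mu_\rho$ as a finitely additive signed measure on $S(Z)_{k+1}$, of norm at most $1$. For bounded $k$-cochains $\varphi$,
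\begin{equation}\label{e:contraction}
\mu_\rho(\delta\varphi)=\varphi(\rho)-\sum_{i=0}^k(-1)^i\mu_{\partial_i\rho}(\varphi).
\end{equation}
Only countably many points have non-zero measure for $\mu_\emptyset$. Hence every map $(\Delta^n,\partial\Delta^n)\to(Z,W)$ is homotopic, as a map of pairs, to a simplex $\sigma$ whose vertices are distinct and have measure zero. Let $P$ be the vertex set of $\sigma$. A \emph{cone} over a face $\rho$ of $\sigma$ is a singular simplex that has $\rho$ as a facet, with the opposite vertex outside $P$.

We show by induction that $\mu_\rho$ has norm $1$ and is concentrated on cones over $\rho$. This holds for $\rho=\emptyset$. Let $\dim\rho=k\geq0$, and let $R_i$ be a set of cones over $\partial_i\rho$ on which $\mu_{\partial_i\rho}$ is concentrated. The sets $\{\rho\},R_0,\dots,R_k$ are disjoint, because their simplices have different sets of vertices in $P$. So the right-hand side of~\eqref{e:contraction} is a measure with total variation $k+2$ on their union $R$. The left-hand side is a signed sum of $k+2$ push-forwards of $\mu_\rho$. Therefore $\mu_\rho$ has norm $1$ and is concentrated on simplices with all facets in $R$.

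Let $\chi$ be the indicator function of $\{\rho\}$. Since $\rho$ has distinct vertices, it occurs at most twice as a facet of a given simplex, and two occurrences have adjacent indices. Thus $|\delta\chi|$ is the indicator function of the simplices that have exactly one facet equal to $\rho$. By~\eqref{e:contraction}, $\mu_\rho(\delta\chi)=1$. So $\mu_\rho$ is concentrated on simplices with one facet $\rho$ and all other facets in $\bigcup_iR_i$. These are cones over $\rho$, which completes the induction.

For $\rho=\sigma$, the hypothesis on $s^n$ allows us to take $R_i\subset S(W)$. Hence some simplex has one facet $\sigma$ and all other facets in $W$. So $\sigma$ is homotopic into $W$ relative to its boundary.
\end{proof}

\subsection{Simplicial Volume}
Let $M$ be an oriented compact connected $n$-manifold. Its simplicial volume $\|M,\partial M\|$ is the $\ell^1$-semi-norm of its fundamental class. By the Hahn--Banach theorem, this is the maximum of $\langle\varphi,[M,\partial M]\rangle$ over all relative real cocycles $\varphi$ with $\|\varphi\|\leq1$. For the pair of fundamental groupoids, the set $S$ of Remark~\ref{r:hom} is the universal cover $\widetilde M$, and the cosets are the components of $\partial\widetilde M$.

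\begin{lemma}\label{l:optimal}
Suppose that $\partial M$ is $\pi_1$-injective. Let $U\subset M$ be a closed $(n-1)$-dimensional submanifold whose components have amenable fundamental groups and are either boundary components or contained in the interior. Let $q\colon\widetilde M\to\bar S$ collapse each component of the preimage of $U$ to a point. Then there is an invariant alternating cocycle $\varphi\colon\bar S^{n+1}\to[-1,1]$ such that $q^*\varphi$ is relative and
\[
\langle c^*q^*\varphi,[M,\partial M]\rangle=\|M,\partial M\|.
\]
\end{lemma}
\begin{proof}
Apply the map $T$ from the proof of Theorem~\ref{t:main} to a maximising cocycle. This gives an invariant relative cocycle $\psi\colon\widetilde M^{n+1}\to[-1,1]$ with $\langle c^*\psi,[M,\partial M]\rangle=\|M,\partial M\|$. The points of $\bar S$ have amenable stabilisers, and each component of $\partial\widetilde M$ is a union of fibres of $q$. Set $\varphi=\Alt R\psi$, with $R$ as in Lemma~\ref{l:avg}. By that lemma and Remark~\ref{r:hom}, $q^*\varphi$ is relative and represents the same relative class as $\psi$.
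\end{proof}

With this lemma, we can use the tree argument of~\cite{BBFIPP}.

\begin{thm}[Additivity]\label{t:add}
Let $M$ be obtained from $M_1,\dots,M_k$ as in Theorem~\ref{i:add}. Then $\|M,\partial M\|=\sum_j\|M_j,\partial M_j\|$.
\end{thm}
\begin{proof}
We may assume that $M$ is connected. Let $U\subset M$ be the gluing locus. In $H_n(M,\partial M\cup U;\R)$, the image of $[M,\partial M]$ is the sum of the images of the $[M_j,\partial M_j]$. The group $\pi_1(M)$ is the fundamental group of a graph of groups with vertex groups $\pi_1(M_j)$. Hence $\partial M$ is $\pi_1$-injective. Moreover, $\widetilde M$ is a tree of pieces $\widetilde M_v$, each a universal cover of some $M_j$. The pieces are glued along the components of the preimage of $U$, which we call \emph{walls}.

Apply Lemma~\ref{l:optimal} to $M$ and $U$. Since $\varphi$ is alternating, the singular cocycle $c^*q^*\varphi$ vanishes on $S(U)$. It therefore pulls back to relative cocycles of norm at most $1$ on the $M_j$. This gives $\|M,\partial M\|\leq\sum_j\|M_j,\partial M_j\|$.

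Conversely, apply Lemma~\ref{l:optimal} to each $M_j$ and its glued boundary components. For each piece we obtain a quotient $q_v\colon\widetilde M_v\to\bar S_v$ and a cocycle $\varphi_v$. Extend $q_v$ to $r_v\colon\widetilde M\to\bar S_v$ by sending everything behind a wall of $\widetilde M_v$ to the point given by that wall. Set
\[
\psi=\sum_vr_v^*\varphi_v .
\]
Let $v\neq v'$. Every point of $\widetilde M$ is sent by $r_v$ to the wall facing $v'$, or by $r_{v'}$ to the wall facing $v$. So among $n+1\geq3$ points, two have the same image under $r_v$ or two have the same image under $r_{v'}$. As the $\varphi_v$ are alternating, at most one summand of $\psi$ is non-zero on any tuple.

Thus $\psi$ is a $\pi_1(M)$-invariant cocycle of norm at most $1$. On tuples in $\widetilde M_v$ it agrees with $q_v^*\varphi_v$, because all other $r_{v'}$ are constant there. Hence $c^*\psi$ vanishes on $S(\partial M\cup U)$, and
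\[
\|M,\partial M\|\geq\langle c^*\psi,[M,\partial M]\rangle=\sum_j\|M_j,\partial M_j\|.\qedhere
\]
\end{proof}

The estimate behind our counterexample also has a geometric consequence. Bucher, Frigerio and Pagliantini proved the sharp inequality $\|M,\partial M\|\geq\frac54\|\partial M\|$ for aspherical $3$-manifolds with $\pi_1$-injective boundary~\cite{BFP15}. For hyperbolic ones they gave further bounds that involve the volume~\cite{BFP17}.

\begin{cor}
Every oriented compact connected hyperbolic $3$-manifold $M$ with totally geodesic boundary satisfies $\|M,\partial M\|\geq\frac74\|\partial M\|$.
\end{cor}
\begin{proof}
The boundary is $\pi_1$-injective, and any two distinct components of $\partial\widetilde M$ have a unique common perpendicular. A deck transformation that preserves both components fixes this segment and is trivial. So $(\pi_1(M),\pi_1(\partial M))$ is malnormal. Choose $\beta\in H_b^2(\partial M;\R)$ with $\|\beta\|\leq1$ and $\langle\beta,[\partial M]\rangle=\|\partial M\|$. By Theorem~\ref{t:abs}, Proposition~\ref{p:malnormal} and naturality of $d$, we have $\|d\beta\|\leq\frac47$. Hence
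\[
\|\partial M\|=\langle d\beta,[M,\partial M]\rangle\leq\tfrac47\|M,\partial M\|.\qedhere
\]
\end{proof}

\end{document}
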